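\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\on}[1]{[\![#1]\!]}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} (\emph{#2})}

\begin{document}
\title[MKG beyond finite energy]{The Maxwell-Klein-Gordon equation in $4+1$ dimensions: global well-posedness beyond finite energy}
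\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Maxwell-Klein-Gordon system on $\R^{4+1}$ is globally well-posed on an open subset of the critical space $\dot B^1_{2,\infty}\times\dot B^0_{2,\infty}$ which contains the entire energy space. This gives global solutions for an open dense set of data in $\dot B^1_{2,q}\times\dot B^0_{2,q}$ for every $2<q<\infty$, as well as self-similar solutions.
\end{abstract}
\maketitle

\section{Introduction}

On $\R^{4+1}$, with signature $(-,+,+,+,+)$, consider a real connection form $A_\alpha$ and a complex field $\phi$, and set
\[
F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha,\qquad
\mathbf D_\alpha=\partial_\alpha+iA_\alpha,\qquad J_\alpha=\Im(\bar\phi\,\mathbf D_\alpha\phi).
\]
The massless Maxwell-Klein-Gordon system (MKG) consists of the equations $\partial^\beta F_{\alpha\beta}=-J_\alpha$ and $\mathbf D^\alpha\mathbf D_\alpha\phi=0$. We write $A,J$ for the spatial components and work in the Coulomb gauge $\operatorname{div}A=0$. With $\cP$ the Leray projection, the system becomes
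\begin{equation}\label{MKG}
\Box A=\cP J,\qquad \Delta A_0=J_0,\qquad \mathbf D^\alpha\mathbf D_\alpha\phi=0 .
\end{equation}
Its state at a given time is $U=(A,\partial_tA,\phi,\pi)$, where $\pi=\mathbf D_0\phi$. The only constraint is that $A$ and $\partial_tA$ are divergence free.

Let $U_k=P_k(\nabla A,\partial_tA,\nabla\phi,\pi)$ be the Littlewood-Paley pieces of a state. We define the spaces $\cH_q$, $2\le q\le\infty$, and a weaker norm, by
\[
\|U\|_{\cH_q}=\big\|\,\|U_k\|_{L^2}\big\|_{\ell^q(\mathbb Z)},\qquad
\|U\|_w=\sup_k2^{-s|k|}\|U_k\|_{L^2},
\]
where $s>0$ is a small absolute constant. Thus $\cH_q$ is modelled on $\dot B^1_{2,q}\times\dot B^0_{2,q}$, and $\cH_2$ is the energy space. All of these spaces are invariant under the scaling $(A,\phi)\mapsto\lambda(A,\phi)(\lambda t,\lambda x)$, but only the largest one, $\cH_\infty$, contains nonzero states which are themselves invariant.

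We call data \emph{regular} if they lie in $\cH_2$ and their frequencies lie in a compact subset of $\R^4\setminus\{0\}$. Such data have global smooth solutions, which we also call regular. Our result is that the flow extends from these to a neighbourhood in $\cH_\infty$ of the whole energy space.

\begin{theorem}\label{main}
Every $U^*\in\cH_2$, of any size, is the centre of an open ball $\mathcal U\subset\cH_\infty$ with the following properties.

a) Each $U(0)\in\mathcal U$ has a global solution of \eqref{MKG}, which satisfies on $\R^{4+1}$
\begin{equation}\label{mainbound}
\|U_k\|_{L^\infty L^2}+2^{-\frac{13}{14}k}\|U_k\|_{L^2L^7}\lesssim_{\mathcal U}\ \sup_l2^{-s|k-l|}\|U_l(0)\|_{L^2}.
\end{equation}
If all spatial derivatives of $U(0)$ belong to $\cH_\infty$, then the solution is smooth.

b) Any two of these solutions satisfy
\begin{equation}\label{mainlip}
\sup_{|t|\le T}\|U(t)-\tilde U(t)\|_w\lesssim_{\mathcal U,T}\|U(0)-\tilde U(0)\|_w ,
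\end{equation}
and the solution map is the unique extension of the flow of regular data with this property. For $q<\infty$ it is continuous from $\mathcal U\cap\cH_q$ to $C([-T,T];\cH_q)$.
\end{theorem}

\begin{corollary}\label{cor}
a) There is an absolute $\epsilon_*>0$ such that these conclusions hold for all data with $\sup_k\|U_k(0)\|_{L^2}<\epsilon_*$.

b) For each $2<q<\infty$, an open dense set of data in $\cH_q$ has global solutions bounded in $\cH_q$.

c) Data which are small in $\cH_\infty$, with $A,\phi$ homogeneous of degree $-1$ and $\partial_tA,\pi$ homogeneous of degree $-2$, have global self-similar solutions.
\end{corollary}

The data in Theorem \ref{main} need not have locally finite energy, so the theorem cannot be obtained from the finite energy theory by localization. The radius of $\mathcal U$ depends on its centre. We do not know whether \emph{all} data in $\cH_q$, $2<q<\infty$, have global solutions.

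We now review the earlier work. The null structure of \eqref{MKG} was found by Klainerman and Machedon \cite{KM}, and a second, trilinear cancellation by Machedon and Sterbenz \cite{MS}. For the almost optimal local theory in $4+1$ dimensions see \cite{KT,Se}. Small critical Sobolev data were treated by Rodnianski and Tao \cite{RT} in space dimensions $n\ge6$, and by Krieger, Sterbenz and Tataru \cite{KST} for $n=4$. Corollary \ref{cor}(a) replaces the $\ell^2$ smallness in the theorem of \cite{KST} by $\ell^\infty$ smallness. Gavrus \cite{Ga} extended \cite{KST} to positive mass. Global well-posedness for all finite energies is due to Oh and Tataru \cite{OT1,OT2,OT3} and to Krieger and L\"uhrmann \cite{KL}, and we use it as an input. Outside the energy space, global solutions for small randomized data were constructed in \cite{KLS}. For the scalar semilinear wave equation, results in the spirit of ours are those of Planchon \cite{P} for small Besov data and of Germain \cite{Ge} for large data.

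Let us explain what changes when $q>2$. In \cite{KST} the low frequency potential acting on $\phi$ is the sum of a free wave and a nonlinear part. The free wave is removed by the microlocal gauge transformation of \cite{RT}. The nonlinear part is quadratic, so its dyadic pieces are summable, and this makes it a perturbation. For $q>2$ that summability is lost, and the whole potential, including $A_0$, has to be renormalized. Our argument has three main points.

First, we do not remove the resonant part of the potential at frequency $2^k$. The gauge transformation only \emph{delays} it along light rays, by a time slightly longer than $2^{-k}$. The delayed potential is as large as before, but the waves it emits have already spread out, and their Strichartz norms are summable in $k$. Phases given by truncated ray integrals were used for Schr\"odinger equations by Stefanov \cite{St}.

Second, this construction does not give the null frame bounds of \cite{KST}, so we do without them. We exploit the cancellation of \cite{MS} by averaging along rays, together with the improved Strichartz estimates of \cite{KT}.

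Third, a perturbation which is small in $\cH_\infty$ can change the phase of a large outgoing wave by an unbounded amount. We follow this phase explicitly, in the manner of Dollard's modified dynamics \cite{D}.

The frequency envelopes \cite{T} and the weak Lipschitz bounds are used as in \cite{KST}. The core estimates are stated in Section \ref{s:dec} and yield the theorem in Section \ref{s:proof}. Their proofs occupy Sections \ref{s:ren}--\ref{s:multi}.

\section{Technical preliminaries}

We fix constants
\[
0<\delta\ll\delta_1\ll\sigma\ll\nu\ll s\ll1 .
\]
The letters $c,C$ stand for positive constants which may change from line to line. When they occur in exponents, they do not depend on these five. The symbol of $P_k$ is supported in $2^{k-1}\le|\xi|\le2^{k+1}$. We fix an even bump function $\varphi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We write $D=-i\nabla$, $v=\xi/|\xi|$ and $\partial_v=\partial_t+v\cdot\nabla_x$.

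In terms of $u_\pm=|D|\phi\pm i\pi$, $b_\pm=|D|A\pm i\partial_tA$ and $L_\pm=i\partial_t\mp|D|$, the system \eqref{MKG} reads
\begin{equation}\label{half}
\begin{split}
L_\pm b_\pm&=\pm\cP J,\qquad A_0=\Delta^{-1}\Im(\bar\phi\pi),\\
L_\pm u_\pm&=A_0u_\pm+[|D|,A_0]\phi\pm A\cdot v(D)(u_++u_-)\pm|A|^2\phi .
\end{split}
\end{equation}
From now on $U=(u_+,u_-,b_+,b_-)$ and $U_k=P_kU$, and $L$ acts on each component with the sign of that component. For scalar functions the default sign is $+$. The products are defined at fixed time, since
\begin{equation}\label{prod}
\dot B^1_{2,\infty}\cdot\dot B^1_{2,\infty}\subset\dot B^0_{2,\infty},\qquad
\dot B^1_{2,\infty}\cdot\dot B^0_{2,\infty}\subset\dot B^{-1}_{2,\infty}.
\end{equation}

We use the finite energy theory in the following form; see \cite[Theorem 1.3 and Remark 1.4]{OT3} and \cite[Theorems 1.4 and 1.6]{OT2}.

\begin{thm}[Oh-Tataru]\label{OT}
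Data in $\cH_2$ have global solutions, bounded in $\cH_2$, and the solution map is continuous into $C([-T,T];\cH_2)$ for each $T$. For regular data, $U\in C(\R;H^n)$ for all $n$. Moreover, let $A^{free}$ be the free wave with the same data as $A$. Then there are finite energy solutions of
\[
\Box A^\infty=0,\qquad(\Box+2iA^{free}\cdot\nabla)\phi^\infty=0
\]
such that $\|\nabla_{t,x}(A-A^\infty,\phi-\phi^\infty)(t)\|_{L^2}\to0$ as $t\to\infty$.
\end{thm}

We also need some standard facts. Let $\Op(p)$ be the left quantization of $p(x,\xi)$, let $\cL$ denote the bounded operators on $L^2$, and put $|p|_n=\sup_x\|p(x,\cdot)\|_{C^n}$. Symbol bounds will only be needed for at most $200$ derivatives. The Calder\'on-Vaillancourt theorem gives, for every $R>0$,
\begin{equation}\label{CV}
\|\Op(p)\|_\cL\lesssim\sum_{|\alpha|,|\beta|\le10}R^{|\beta|-|\alpha|}\|\partial_x^\beta\partial_\xi^\alpha p\|_{L^\infty}.
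\end{equation}
If $F$ has frequencies $O(1/R)$ and $B$ runs over a tiling by cubes of side $R$, then
\begin{equation}\label{LB}
\Big(\sum_B\|F\|_{L^\infty(B)}^r\Big)^{1/r}\lesssim R^{-4/r}\|F\|_{L^r}.
\end{equation}
For $\gamma$ supported in $|\xi|\sim1$, let $K_\gamma=\int e^{i(x\cdot\xi-t|\xi|)}\gamma\,d\xi$. Let $P_\omega$ be a smooth cutoff to a sector of aperture $\theta$ about $\omega\in\mathbb S^3$. Stationary phase gives
\begin{equation}\label{SP}
|K_\gamma|\lesssim\frac{\|\gamma\|_{C^{100}}}{\la(t,x)\ra^{3/2}\la|t|-|x|\ra^5},\qquad
|K_{P_\omega\gamma}|\lesssim\frac{\|\gamma\|_{C^{100}}}{(\theta^{-2}+|t|+|x|)^{3/2}} .
\end{equation}
In the first bound, $3/2$ improves to $5/2$ if $t>0$ and $\gamma$ vanishes on the ray $\R_+x$. Finally, if $\xi_1+\xi_2+\xi_3=0$, then for every choice of signs
\begin{equation}\label{res}
\big|\pm|\xi_1|\pm|\xi_2|\pm|\xi_3|\big|\gtrsim\min_i|\xi_i|\cdot\max_{i,j}\sin^2\angle(\xi_i,\xi_j).
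\end{equation}

For dyadic $\theta\le1$ we put $\Pi_{\le\theta}(\eta,\xi)=\varphi(\theta^{-1}\sin\angle(\eta,\xi))$ and $\Pi_\theta=\Pi_{\le\theta}-\Pi_{\le\theta/2}$. On a product of dyadic annuli, Fourier series write $\Pi_\theta$ as a rapidly convergent sum of expressions $\sum_\omega P_\omega(\eta)P'_{\pm\omega}(\xi)$. Here $\omega$ runs over a $\theta$-net, and the factors are bump functions adapted to sectors of aperture $O(\theta)$.

\section{Function spaces}

Fix a sign. The \emph{profile} of $u$ is $e^{\pm it|D|}u(t)$, and the \emph{modulation} of $u$ is the size of the time frequency of its profile. Let $Q_{<d}$ have symbol $\varphi((\tau\pm|\xi|)/d)$, and put $Q_{\ge d}=1-Q_{<d}$, $Q_d=Q_{<2d}-Q_{<d}$. These operators are bounded on $L^qL^2$. For functions with frequencies $\sim2^k$, define
\begin{align*}
\|u\|_{X_k}&=\|u\|_{L^\infty L^2}+\sup_{d\le2^k}d^{1/2}(2^{-k}d)^\delta\|Q_{\ge d}u\|_{L^2L^2},\\
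\|u\|_{Y_{k,l}}&=2^{-\frac k2-\frac{3l}7}\Big(\sum_\cC\|P_\cC u\|_{L^2L^7}^2\Big)^{1/2},\qquad l\le k,\\
\|u\|_{S_k}&=\|u\|_{X_k}+\sup_{l\le k}2^{\delta_1(l-k)}\|u\|_{Y_{k,l}},\qquad
\|u\|_{Z_k}=2^{-k}\|u\|_{L^1L^\infty}.
\end{align*}
Here the $P_\cC$ form a smooth partition of frequency space into cubes of side $2^l$. We set $\|U\|_S=\sup_k\|U_k\|_{S_k}$, and define $\|U\|_Z$ likewise. The space $N_k$ is atomic. Its atoms are the elements of the unit ball of $L^1L^2$, and the functions $f$ with modulation at least $d$ and $\|f\|_{L^2L^2}\le d^{1/2}(2^{-k}d)^\delta$, where $d\le2^k$. We have
\begin{equation}\label{basic}
\Big|\int\la f,u\ra dt\Big|\lesssim\|f\|_{N_k}\|u\|_{X_k},\qquad
2^{-\frac{13}{14}k}\|u\|_{L^2L^7}\lesssim\min\big(\|u\|_{S_k},\|u\|_{S_k}^{1/2}\|u\|_{Z_k}^{1/2}\big).
\end{equation}
Free waves satisfy the improved Strichartz estimate of \cite{KT},
\begin{equation}\label{KT}
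\|e^{\mp it|D|}g\|_{Y_{k,l}}\lesssim\|g\|_{L^2}.
\end{equation}
For $k=0$ this follows by $TT^*$ from the kernel bound $2^{4l}\la2^{2l}t\ra^{-3/2}$ on each cube.

Functions on an interval $I=[t_0,t_1]$, including expressions such as $Lu$, are always extended by zero. Multiplication by $1_I$ is bounded on $X_k$ and $S_k$. To see this, split $u$ at modulation $d/8$, and note that the part of $1_I$ with frequencies $\gtrsim d$ has $L^2$ norm $O(d^{-1/2})$. All terms in $\|1_Iu\|_{S_k}$ other than the $L^\infty L^2$ norm are $O((2^k|I|)^{1/2}\|u\|_{L^\infty L^2})$. Hence the $S$ norm of a regular solution on $I$ is finite and continuous in $t_1$.

Next we define a norm for families $T(t)\in\cL$ acting at frequency $1$. We say that $T$ \emph{shifts modulation by $d$} if $e^{it|D|}T(t)e^{-it|D|}$ has no time frequencies in $(-d,d)$. For $k\le0$ let
\[
\on T_k=\inf\Big(\|T_0\|_{L^1\cL}+\sum_{j\ge1}d_j^{-1/2}(2^k/d_j)^\delta\|T_j\|_{L^2\cL}\Big),
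\]
the infimum being over decompositions $T=\sum_{j\ge0}T_j$ in which $T_j$ shifts modulation by $d_j\le2^k$ for $j\ge1$. Clearly $\on{T^*}_k=\on T_k$. The function $T_jQ_{<d_j/4}u$ has modulation at least $d_j/2$, while $T_jQ_{\ge d_j/4}u\in L^1L^2$. Therefore
\begin{equation}\label{opbound}
\|Tu\|_{N_0}\lesssim2^{\delta|k|}\on T_k\|u\|_{X_0}.
\end{equation}

The next lemma reduces forcing terms in $N_0$ to forcing terms in $L^1L^2$. Let $\Omega=\{\frac18\le|\xi|\le8\}$.

\begin{lem}\label{neumann}
Let $\cT=\mathcal E+\sum_{k\le0}\cT_k$, where all the operators produce functions with frequencies in $\Omega$. Suppose that
\[
\|\mathcal E\|_{X_0\to N_0}+\sup_k\big(\on{\cT_k}_k+2^{-k/2}\|\cT_k\|_{L^2\cL}\big)\le\epsilon
\]
with $\epsilon$ sufficiently small. Then every $f\in N_0$ with frequencies in $\Omega$ can be written as $f=(L-\cT)g+f_0$. Here $g,f_0$ have frequencies in $\Omega$, $g\in C(\R;L^2)$ tends to zero at infinity, and
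\[
\|g\|_{X_0}+\sup_l\|g\|_{Y_{0,l}}+\|f_0\|_{L^1L^2}\lesssim\|f\|_{N_0}.
\]
\end{lem}

\begin{proof}
Let $f$ be an atom with modulation at least $d$, and let $g=L^{-1}f$. The time Fourier transform of the profile of $g$ has $L^1L^2$ norm $O(d^\delta)$. So $g$ is continuous, tends to zero at infinity, and satisfies $\|g\|_{Y_{0,l}}\lesssim d^\delta$ by \eqref{KT}. Also $\|g\|_{X_0}\lesssim d^\delta$ and $\|g\|_{L^2L^2}\le d^{\delta-1/2}$. By \eqref{opbound} and H\"older's inequality,
\[
\|\cT g\|_{N_0}\lesssim\epsilon+\sum_{2^k>d}\epsilon2^{-\delta k}d^\delta+\sum_{2^k\le d}\epsilon2^{k/2}d^{\delta-1/2}\lesssim\epsilon .
\]
Since $f=(L-\cT)g+\cT g$, it remains to decompose $\cT g$ into atoms and iterate.
\end{proof}

Taking $\cT=0$ and rescaling, we obtain on any interval
\begin{equation}\label{flat}
\|u\|_{S_k}\lesssim\|u(t_0)\|_{L^2}+\|Lu\|_{N_k}.
\end{equation}

\section{Decomposing the nonlinearity; statement of the core estimates}\label{s:dec}

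Let $U$ be a regular solution on $I=[t_0,t_1]$. We begin by isolating the potential which acts on $P_0u_+$. The quadratic part of the current is
\[
\sum_{l_1,l_2}\Im\big(\overline{P_{l_1}\phi}\;P_{l_2}(\pi,\nabla\phi)\big).
\]
For $k\le-10$, let $(J''_{0,k},J''_k)$ be the result of applying $P_k$ to the terms with $\max(l_1,l_2)>k+40|k|$. Let $A''_{0,k}=\Delta^{-1}J''_{0,k}$, and let $A_k''$ solve $\Box A''_k=\cP J''_k$ with zero data at $t_0$. These fields will be perturbative. We put $A'_{\alpha,k}=P_kA_\alpha-A''_{\alpha,k}$ and
\[
a_k(t,x,\xi)=\chi(\xi)\big(A'_{0,k}+v\cdot A'_k\big),\qquad\cA=\sum_{k\le-10}\Op(a_k).
\]
Here $\chi$ is a radial cutoff, supported in $\Omega$ and equal to $1$ for $\frac14\le|\xi|\le4$.

Scaling and the symmetry $(A_\alpha,\phi)\mapsto(-A_\alpha,\bar\phi)$ give corresponding operators for all $P_ku_\pm$. We denote them collectively by $\cA^{(k)}$, and let $\cA^{(k)}$ act as zero on $b_\pm$. The system \eqref{half} then takes the form
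\[
(L-\cA^{(k)})U_k=\cF_k(U).
\]
In the next statement the inputs need not be solutions. We only require that their components $b_\pm$ come from a real divergence free field $A$.

\begin{prop}[Perturbative terms]\label{pert}
$\cF_k$ is the sum of a real bilinear and a real trilinear form. For $m=2,3$ these satisfy
\[
\|\cF_k(U^1,\dots,U^m)\|_{N_k}\lesssim\sum_{\max k_i\ge k-5}2^{-c\max|k_i-k|}\prod_{i=1}^m\|U^i_{k_i}\|_{S_{k_i}}.
\]
In each term, any one factor may be replaced by $\|U^i_{k_i}\|_{S_{k_i}}^{1-c}\|U^i_{k_i}\|_{Z_{k_i}}^c$.
\end{prop}

For $M\ge1\ge\epsilon$, we call $U$ \emph{$(M,\epsilon)$-tame} on $I$ if $U=V+W$, where
\[
\|V\|_S\le M,\qquad\|V\|_Z\le\epsilon,\qquad\|W\|_S\le\epsilon,
\]
and the Maxwell part of $V$ is a real divergence free solution of $\Box A=0$.

\begin{prop}[The potential]\label{pot}
Let $U,\tilde U$ be $(M,\epsilon)$-tame regular solutions on $I$.

a) For $k\le-10$, and for $u$ with frequencies in $\frac12\le|\xi|\le2$,
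\[
\on{\Op(a_k)}_k+2^{-k/2}\|A'_{\alpha,k}\|_{L^2L^\infty}\lesssim_M\epsilon^c,\qquad
\|(\cA-\cA^*)u\|_{N_0}\lesssim_M\epsilon^c\|u\|_{S_0}.
\]

b) The following holds, in particular when $\tilde U=0$:
\[
\on{\Op(a_k-\tilde a_k)}_k+2^k\|A'_{\alpha,k}-\tilde A'_{\alpha,k}\|_{L^\infty L^2}\lesssim_M\sup_l2^{-c|l-k|}\|U_l-\tilde U_l\|_{S_l}.
\]

c) On all of $\R^{4+1}$ we have $a_k=\partial_v\psi^o_k+r_k+e_k$, where the three symbols are real, have spatial frequencies $\sim2^k$, and have the following properties. The symbol $\psi_k^o$ is $\chi(\xi)$ times a function of $(t,x,v)$. Its frequencies $(\tau,\eta)$ satisfy $|\tau|\lesssim2^k$ and $|\tau+v\cdot\eta|\gtrsim2^{k-2\sigma|k|}$, and
\[
2^{2k}\|\partial_\xi^\alpha\psi^o_k\|_{L^\infty_tL^2_xL^\infty_\xi}+2^{\frac{15}{14}k}\|\partial_\xi^\alpha\psi^o_k\|_{L^2_tL^7_xL^\infty_\xi}\lesssim_M2^{C\sigma|k|}.
\]
Further, $r_k=\chi(\xi)(1,v)\cdot H_k(t,x)$, and
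\[
2^k\|H_k\|_{L^1L^4}+2^k\|H_k\|_{L^\infty L^2}\lesssim_M2^{C\sigma|k|},\qquad
\on{\Op(e_k)}_k\lesssim_M2^{-c\sigma|k|}.
\]
\end{prop}

The bound in (a) has no decay in $k$. Nevertheless, the linear flow obeys the same estimate as the free one.

\begin{prop}[Linear estimate]\label{lin}
Let $U$ be $(M,\epsilon)$-tame on $I$, with $\epsilon$ small depending on $M$. If $z\in W^{1,1}(I;L^2)$ has frequencies in the support of $P_k$, then
\[
\|z\|_{S_k}\lesssim\|z(t_0)\|_{L^2}+\|(L-\cA^{(k)})z\|_{N_k},
\]
with a constant independent of $M$ and $I$.
\end{prop}

The last two propositions concern large times. We call a state \emph{$\Gamma$-outgoing at time $T$} if each of its components has the form $e^{\mp iT|D|}G$, where
\[
\operatorname{supp}\hat G\subset\{\Gamma^{-1}\le|\xi|\le\Gamma\},\qquad|\hat G|\le\Gamma,\qquad\|\hat G\|_{C^{100}}\le\Gamma T^{1/100}.
\]

\begin{prop}\label{ansatz}
Let $U$ be a regular solution, let $t_0=T$, and let $V(T)$ be $\Gamma$-outgoing at time $T$. There are functions $V^{(k)}(t)$, $t\ge T$, with initial values $P_kV(T)$, the same frequency supports, and free Maxwell parts, which have the following property. Whenever $U$ is tame on $[T,t_1]$ as in Proposition \ref{lin}, we have on that interval, for $T$ large depending on $M,\Gamma$,
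\[
\|V^{(k)}\|_{Z_k}+\|(L-\cA^{(k)})V^{(k)}\|_{N_k}\lesssim_{M,\Gamma}T^{-c\sigma}.
\]
\end{prop}

\begin{prop}\label{out}
Let $U^*$ be a finite energy solution and $\epsilon>0$. There is $\Gamma$ such that, for all large $T$, the state $U^*(T)$ is within $\epsilon$ in $\cH_\infty$ of a state which is $\Gamma$-outgoing at time $T$.
\end{prop}

\section{Global bounds, higher regularity and continuous dependence}\label{s:proof}

\subsection{Tameness}

\begin{lem}\label{tame}
Let $\epsilon$ be small depending on $M$. Let $U$ be a regular solution with $U(t_0)=V(t_0)+W(t_0)$, where $\|V(t_0)\|_{\cH_\infty}\le M$ and $\|W(t_0)\|_{\cH_\infty}\le\epsilon$. Assume one of the following:
\begin{enumerate}
\item[(i)] $V(t_0)$ has frequencies in $\Gamma^{-1}\le|\xi|\le\Gamma$, and $|I|$ is small depending on $M,\epsilon,\Gamma$;
\item[(ii)] $V(t_0)$ is $\Gamma$-outgoing at time $t_0$, and $t_0$ is large depending on $M,\epsilon,\Gamma$.
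\end{enumerate}
Then $U$ is $(CM,C\epsilon)$-tame on $I=[t_0,t_1]$.
\end{lem}

\begin{proof}
In case (i) let $V^{(k)}$ be the free evolution of $P_kV(t_0)$, and in case (ii) take it from Proposition \ref{ansatz}. Put $W^{(k)}=U_k-V^{(k)}$, $V=\sum V^{(k)}$ and $W=\sum W^{(k)}$. We argue by continuity in $t_1$, assuming for a large absolute $C_*$ and all $k$ that
\[
\|V^{(k)}\|_{S_k}\le2C_*M,\qquad\|V^{(k)}\|_{Z_k}\le\epsilon,\qquad\|W^{(k)}\|_{S_k}\le2C_*\epsilon.
\]
Then $U$ is tame, and
\[
\epsilon':=\sup_k\big(\|V^{(k)}\|_{Z_k}+\|(L-\cA^{(k)})V^{(k)}\|_{N_k}\big)
\]
is as small as we wish. In case (ii) this is Proposition \ref{ansatz}. In case (i), Proposition \ref{pot}(b) and Bernstein's inequality give $\epsilon'\lesssim_{M,\Gamma}|I|$. By Proposition \ref{pert}, $\|\cF_k(U)\|_{N_k}\lesssim(C_*\epsilon)^2+C(M)\epsilon'^c$. So Proposition \ref{lin} yields
\[
\|V^{(k)}\|_{S_k}\lesssim M+\epsilon',\qquad\|W^{(k)}\|_{S_k}\lesssim\epsilon+(C_*\epsilon)^2+C(M)\epsilon'^c .
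\]
All three assumptions are thereby improved.
\end{proof}

\subsection{Frequency envelopes and weak Lipschitz bounds}

\begin{lem}\label{env}
Let $U,\tilde U$ be $(M,\epsilon)$-tame regular solutions on $I$, with $\epsilon$ small depending on $M$.

a) If $m_k>0$ and $2^{-s}\le m_{k+1}/m_k\le8$, then $\sup_km_k\|U_k\|_{S_k}\lesssim\sup_km_k\|U_k(t_0)\|_{L^2}$.

b) $\sup_{t\in I}\|U(t)-\tilde U(t)\|_w\lesssim_{|I|}\|U(t_0)-\tilde U(t_0)\|_w$.
\end{lem}

\begin{proof}
a) By truncation we may assume that $m_k$ is bounded. In each term of Proposition \ref{pert}, place the weight on the input of highest frequency, and split another input as $V+W$. This gives $m_k\|\cF_k\|_{N_k}\lesssim_M\epsilon^c\sup_lm_l\|U_l\|_{S_l}$, which can be absorbed after applying Proposition \ref{lin}.

b) We may assume $|I|\le1$. Let $\mathcal D=\sup_k2^{-s|k|}\|U_k-\tilde U_k\|_{S_k}$. We have
\[
(L-\cA^{(k)})(U_k-\tilde U_k)=\cF_k(U)-\cF_k(\tilde U)+(\cA^{(k)}-\tilde\cA^{(k)})\tilde U_k .
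\]
The first difference is $O_M(\epsilon^c2^{s|k|}\mathcal D)$ in $N_k$. By Proposition \ref{pot}(b), the part of $(\cA^{(k)}-\tilde\cA^{(k)})z$ in which the potential has frequency $2^j$ is bounded in $N_k$ by
\[
C(M)\mathcal D\,2^{s|j|}\min\big(2^{\delta(k-j)}\|z\|_{S_k},\ 2^j\|z\|_{S_k},\ 2^{k-j}\|z\|_{Z_k}\big).
\]
The last two are $L^1L^2$ bounds. Now $2^{s|j|}\min(2^{\delta(k-j)},2^j)\le2^{s|k|-s(k-j)/2}$ for $j\le k$. Taking $z=\tilde V_k$ and $z=\tilde W_k$ and summing in $j$, we get $o(1)2^{s|k|}\mathcal D$ as $\epsilon\to0$, uniformly in $k$. Proposition \ref{lin} now bounds $\mathcal D$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By time reversal it suffices to consider $t\ge0$. Let $U^*(t)$ be the finite energy solution, and let $M=1+\sup_t\|U^*(t)\|_{\cH_2}$. Fix $\epsilon$ so small that Lemma \ref{tame} applies, and that Lemma \ref{env} applies to $(CM,C\epsilon)$-tame solutions.

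By Proposition \ref{out} we can choose $T$ such that Lemma \ref{tame}(ii) applies, with $t_0=T$, to every regular solution within $\epsilon/2$ of $U^*$ at time $T$. The set $U^*([0,T])$ is compact in $\cH_2$. Hence there is a partition $0=t_0<\dots<t_m=T$ such that Lemma \ref{tame}(i) applies on $[t_i,t_{i+1}]$ to every regular solution within $\epsilon/2$ of $U^*$ at time $t_i$. All distances here are in $\cH_\infty$.

We claim that if $U^n$ are regular solutions with $U^n(0)\to U^*(0)$ in $\cH_\infty$, then $U^n(t_i)\to U^*(t_i)$ in $\cH_\infty$ for each $i$. Assume this for some $i$. Let $\tilde U^n$ be the regular solutions with data $\sum_{|k|\le n}P_kU^*(0)$, which converge to $U^*$ in $C([0,T];\cH_2)$. For large $n$, both $U^n$ and $\tilde U^n$ are tame on $[t_i,t_{i+1}]$. Lemma \ref{env}(b) gives $U^n_k(t_{i+1})\to U^*_k(t_{i+1})$ for each $k$. Lemma \ref{env}(a) gives, uniformly in $k$,
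\[
\|U^n_k(t_{i+1})\|_{L^2}\lesssim\sup_l2^{-s|k-l|}\|U^*_l(t_i)\|_{L^2}+o(1).
\]
The supremum tends to zero as $|k|\to\infty$, and the claim follows for $i+1$.

Consequently there is a ball $\mathcal U$ about $U^*(0)$ such that every regular solution starting in $\mathcal U$ is tame on each $[t_i,t_{i+1}]$, and on $[T,T']$ for all $T'$. Applying Lemma \ref{env} on these $m+1$ intervals proves \eqref{mainbound} and \eqref{mainlip} for regular data.

For general $U(0)\in\mathcal U$, the truncations $\sum_{|k|\le n}P_kU(0)$ are regular, lie in $\mathcal U$ for large $n$, and converge to $U(0)$ in $\|\cdot\|_w$. Their solutions are bounded in $\cH_\infty$ and converge in $\|\cdot\|_w$, locally uniformly in time. The dyadic series behind \eqref{prod} converge geometrically, so the limit solves the equations. It inherits \eqref{mainbound} and \eqref{mainlip}, and the extension is unique. If $q<\infty$, then \eqref{mainbound} shows that data converging in $\cH_q$ have solutions with uniformly small $\ell^q$ tails. Together with \eqref{mainlip}, this gives the continuity in $\cH_q$.

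For higher regularity, let $\|U\|_{(n)}=\sup_k\max(1,2^{nk})\|U_k\|_{L^2}$. Lemma \ref{env}(a) bounds $\|U(t)\|_{(3)}$. By the usual product estimates, the right side of \eqref{half} is bounded in $\|\cdot\|_{(n)}$ by $C(n,\|U\|_{(3)})\|U\|_{(n)}$. Gronwall's inequality then bounds all these norms on compact time intervals, uniformly for the approximating solutions. Time derivatives are recovered from the equations. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
For (a) take $U^*=0$. For (b), note that $\cH_2$ is dense in $\cH_q$. For (c), rescaled truncations of small data converge in $\|\cdot\|_w$ to the rescaled data. So the solution map commutes with scaling.
\end{proof}

\section{Renormalization}\label{s:ren}

Here we prove Proposition \ref{lin}. By \eqref{flat} and the symmetries, it suffices to treat a scalar function $u$ with sign $+$ and $k=0$. Put
\[
f=(L-\cA)u,\qquad f'=(L-\cA^*)u,\qquad\mathfrak n=\|u(t_0)\|_{L^2}+\|f\|_{N_0}+\|f'\|_{N_0}.
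\]
In view of Proposition \ref{pot}(a), it is enough to show that $\|u\|_{S_0}\lesssim\mathfrak n$.

\subsection{Energy and modulation bounds}
Since $\frac d{dt}\|u\|_{L^2}^2=\Im\la f+f',u\ra$, we have $\|u\|_{L^\infty L^2}^2\lesssim\mathfrak n^2+\mathfrak n\|u\|_{X_0}$. Given an atom $F$ of $N_0$ with frequencies in $\Omega$, write $F=(L-\cA^*)g+F_0$ by Lemma \ref{neumann}. Integration by parts on $I$ gives
\[
\Big|\int_I\la u,F\ra dt\Big|\lesssim\Big|\int_I\la f,g\ra dt\Big|+\|u\|_{L^\infty L^2}\lesssim\mathfrak n+\|u\|_{L^\infty L^2}.
\]
Combining the two bounds, we get
\begin{equation}\label{Xbound}
\|u\|_{X_0}\lesssim\mathfrak n .
\end{equation}
It remains to show that $\|u\|_{Y_{0,l}}\lesssim2^{\delta_1|l|}\mathfrak n$. We fix $l$, write $Y$ for the part of this norm coming from cubes which meet $\Omega$, and note that $\|\cdot\|_Y\lesssim2^{3|l|}\|\cdot\|_{L^2L^7}$. We shall renormalize only the frequencies $k\le-K$, where
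\[
K=K_0+C_0|l|/\nu,
\]
$C_0$ is a large absolute constant, and $K_0$ is large depending on $M$.

\subsection{The phase}
Let $T_k=2^{(1+\nu)|k|}$, and define
\[
\psi^r_k=\int_0^{T_k}r_k(t-t',x-t'v,\xi)\,dt',\qquad\tilde r_k=r_k(t-T_k,x-T_kv,\xi),\qquad\psi_k=\psi^o_k+\psi^r_k.
\]
Then $a_k=\partial_v\psi_k+\tilde r_k+e_k$. Each $\xi$ derivative of $\psi_k^r$ or $\tilde r_k$ costs at most $2^kT_k=2^{\nu|k|}$. So Proposition \ref{pot}(c) gives, for $q=2,\infty$,
\begin{equation}\label{psik}
2^{k/q}\big\||\psi_k|_n+2^{-k}|\nabla_{t,x}\psi_k|_n\big\|_{L^q_t}+2^k\big\||\psi^r_k|_n\big\|_{L^1_t}\lesssim_M2^{C\nu|k|}.
\end{equation}
Let $\psi=\sum_{k\le-K}(\psi_k(t,x,\xi)-\psi_k(0,0,\xi))$. Summing \eqref{psik}, we obtain for all space-time points $z,z'$
\begin{equation}\label{psi}
\|\psi(z,\cdot)-\psi(z',\cdot)\|_{C^{100}}\le2^{-\nu K/2}|z-z'|^{C\nu},\qquad
\big\||\nabla_{t,x}\psi|_{100}\big\|_{L^2_t\cap L^\infty_t}\le2^{-K/3}.
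\end{equation}
For the first bound, the $k$th term is $O_M(2^{C\nu|k|}\min(1,2^k|z-z'|))$.

Choose $\chi_1$ equal to $1$ on $\Omega$ and supported in $\frac1{16}\le|\xi|\le16$, and set
\[
\cO(t)=\Op(\chi_1e^{-i\psi(t)}).
\]
The kernels of the associated $TT^*$ operators contain $\psi$ only through the differences in \eqref{psi}. At a fixed time, five integrations by parts and Schur's test give
\begin{equation}\label{L2}
\|\Op(pe^{-i\psi})\|_\cL\lesssim|p|_5,\qquad\|\cO\cO^*-\chi_1(D)^2\|_{L^r\to L^r}\lesssim2^{-c\nu K},
\end{equation}
for $p$ supported in $|\xi|\sim1$ and $1\le r\le\infty$. At different times we use \eqref{SP} and interpolate with the $L^2$ bound. For a sector of aperture $\theta$ this gives
\[
\|\cO(t)P_\omega^2e^{-i(t-t')|D|}\cO(t')^*\|_{L^{7/6}\to L^7}\lesssim(\theta^{-2}+|t-t'|)^{-\frac{15}{14}+C\nu}.
\]
Hence
\begin{equation}\label{sector}
\|\cO(t)e^{-it|D|}P_\omega\|_{L^2\to L^2L^7}\lesssim\theta^{1/20}.
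\end{equation}
The same argument, with amplitude $\chi_1^2(e^{-i(\psi(z)-\psi(z'))}-1)$, shows that the $TT^*$ operators of $\cO e^{-it|D|}$ and of $\chi_1(D)e^{-it|D|}$ differ by $O(2^{-c\nu K})$ as maps $L^2L^{7/6}\to L^2L^7$. By \eqref{KT} and the choice of $K$,
\begin{equation}\label{OY}
\|\cO(t)e^{-it|D|}\|_{L^2\to Y\cap L^2L^7}\lesssim1 .
\end{equation}

\subsection{Conjugation}
Let $h\in C_c^\infty$ be real and equal to $|\xi|$ on the support of $\chi_1$. In this subsection we write $L=i\partial_t-h(D)$. This makes no difference for the functions to which the final identity is applied. Define
\[
\mathfrak d\psi=\partial_t\psi+i\big(h(\xi+D_x)-h(\xi)\big)\psi .
\]
If $\check p(x,y)$ is the inverse Fourier transform of $p$ in $\xi$, then $\Op(p)\cO$ has symbol
\[
\chi_1e^{-i\psi}\int\check p(x,y)e^{-iy\cdot\xi}e^{-i(\psi(t,x-y,\xi)-\psi(t,x,\xi))}\,dy .
\]
Replace the last exponential by $1$ and use \eqref{L2}. For $p$ supported in $\Omega$ we get
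\begin{equation}\label{comp}
\|\Op(p)\cO-\Op(pe^{-i\psi})\|_\cL\lesssim|p|_{20}|\nabla_x\psi|_5 .
\end{equation}
For $p=h$ we keep the linear term of that exponential as well, and the error is $O(|\nabla_x\psi|_5^2)$. Together with \eqref{comp} for $p=\mathfrak d\psi$, and \eqref{psi}, this gives
\begin{equation}\label{conj}
(L-\Op(\mathfrak d\psi))\cO=\cO L+E,\qquad\|E\|_{L^1\cL}\lesssim2^{-K/2}.
\end{equation}

We compare this with the true potential. We have
\[
\sum_{k\le-K}a_k=\mathfrak d\psi+\sum_{k\le-K}(\tilde r_k+e_k'),\qquad e'_k=e_k+(\partial_v-\mathfrak d)\psi_k .
\]
At spatial frequency $2^k$, the multiplier $\partial_v-\mathfrak d$ has size $O(2^{2k})$. We estimate its action on $\psi_k^r$ in $L^1\cL$, and its action on $\psi_k^o$ in $L^2\cL$. The latter operator shifts modulation by $c2^{k-2\sigma|k|}$, because $|\xi+\eta|-|\xi|=v\cdot\eta+O(2^{2k})$. By \eqref{psik} both contribute $O_M(2^{k/2})$ to $\on{\Op(e_k')}_k$. Hence, by \eqref{opbound},
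\begin{equation}\label{Ebound}
\mathcal E=\sum_{k\le-K}\Op(e'_k)^*\quad\text{satisfies}\quad\|\mathcal E\|_{X_0\to N_0}\lesssim_M2^{-c\sigma K}.
\end{equation}

\subsection{The delayed potentials}
Our bounds for $\Op(\tilde r_k)$ in $L^1\cL$ are not summable in $k$. What can be summed is their effect at later times.

\begin{lem}\label{delay}
Let $\rho_k(t')=2^k\|H_k(t'-T_k)\|_{L^4}$. For each fixed $t'$,
\begin{multline*}
\big\|\cO(t)e^{-i(t-t')|D|}\big(\Op(\tilde r_k)\cO\big)(t')^*g\big\|_{L^2(t>t';L^7)}\\
\lesssim\rho_k(t')\big(2^{-c\nu|k|}+2^{C\nu|k|}|\nabla_x\psi(t')|_5\big)\|g\|_{L^2}.
\end{multline*}
\end{lem}

\begin{proof}
Normalize $\rho_k(t')=\|g\|_{L^2}=1$, and put $R=2^{-k}$ and $\theta=R/T_k=2^{-\nu|k|}$. Use a smooth partition of unity at scale $R$ to write $H_k(t'-T_k)=\sum_BH_B$. By \eqref{LB}, the numbers $\max_{|\beta|\le100}R^{|\beta|}\|\partial^\beta H_B\|_{L^\infty}$ form a bounded sequence in $\ell^4$.

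Consider first all the cubes for which this number is at most $\theta^{1/100}$. Since $T_k\le R^2$, \eqref{CV} shows that together they contribute $O(\theta^{1/100})$ to $\Op(\tilde r_k)$ in $\cL$. For them \eqref{OY} suffices.

There are $O(\theta^{-1/25})$ other cubes. Fix one, with centre $x_B$, and let $p=\chi(\xi)(1,v)\cdot H_B(x-T_kv)$. By \eqref{comp} we may replace $\Op(p)\cO$ by $\Op(pe^{-i\psi})$. By \eqref{CV} and \eqref{comp}, the function $g'=\Op(pe^{-i\psi(t')})^*g$ satisfies
\[
\|g'\|_{L^2}\lesssim1+\theta^{-20}|\nabla_x\psi(t')|_5 .
\]
Decompose $\cO(t)e^{-i(t-t')|D|}g'=\sum_\omega z_\omega$, where $z_\omega=\cO(t)e^{-i(t-t')|D|}P_\omega g'$ and the sectors have aperture $\theta$. Up to a constant, the map $g\mapsto z_\omega$ has kernel
\[
\int e^{i((x-y)\cdot\xi-(t-t')|\xi|)}e^{-i(\psi(t,x,\xi)-\psi(t',y,\xi))}P_\omega(\xi)p(y,\xi)\,d\xi .
\]
On the support of the amplitude, $y=x_B+T_kv+O(R)$. So the gradient of the first phase is
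\[
x-x_B-(t-t'+T_k)v+O(\theta T_k).
\]
Let $\mathcal K_\omega$ be the cone with vertex $x_B$, axis $\omega$ and aperture $C\theta$. For $t>t'$ and $x\notin\mathcal K_\omega$ the gradient has size $\gtrsim\theta\varrho$, where $\varrho=t-t'+T_k+|x-x_B|$. As $\theta\ge\varrho^{-\nu}$, integration by parts bounds the kernel there by $O(\varrho^{-20})$. This part is negligible. The cones $\mathcal K_\omega$ have bounded overlap, so \eqref{sector} gives
\[
\Big\|\sum_\omega1_{\mathcal K_\omega}z_\omega\Big\|_{L^2L^7}\lesssim\Big(\sum_\omega\|z_\omega\|_{L^2L^7}^2\Big)^{1/2}\lesssim\theta^{1/20}\|g'\|_{L^2}.
\]
Summing over the $O(\theta^{-1/25})$ cubes completes the proof.
\end{proof}

By Proposition \ref{pot}(c), $\|\rho_k\|_{L^1}+2^{-k/2}\|\rho_k\|_{L^2}\lesssim_M2^{C\sigma|k|}$. Since $\sigma\ll\nu$, the bound of the lemma, integrated in $t'$ and summed over $k\le-K$, is $O_M(2^{-c\nu K})$.

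\subsection{Conclusion of the proof of Proposition \ref{lin}}
Let $\cT=\sum_{k\le-K}\Op(a_k)^*-\mathcal E$ and $F=(L-\cT)u$. By Proposition \ref{pot}(a), \eqref{opbound}, \eqref{Xbound} and \eqref{Ebound},
\begin{equation}\label{Fbound}
\|F\|_{N_0}\lesssim(1+C(M)\epsilon^c2^{\delta K})\mathfrak n\lesssim2^{\delta_1|l|}\mathfrak n .
\end{equation}
Here we used $C_0\delta/\nu\le\delta_1$, and took $\epsilon$ small after choosing $K_0$. Write $F=(L-\cT)g+F_0$ by Lemma \ref{neumann}, and put $u'=u-g$ and $w=\cO^*u'$. The adjoint of \eqref{conj} gives, on $I$,
\begin{equation}\label{weq}
Lw=\cO^*F_0-E^*u'+\sum_{k\le-K}\big(\Op(\tilde r_k)\cO\big)^*u'.
\end{equation}
Solve this forward from $t_0$ by Duhamel's formula, and apply $\cO(t)$. We use \eqref{OY} for the data and the first two terms, Lemma \ref{delay} for the sum, and \eqref{L2} to compare $\cO w$ with $u'$. The outcome is a decomposition $u'=u_1+u_2$ on $I$ with
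\[
\|u_1\|_{Y\cap L^2L^7}\lesssim\mathfrak n+\|F\|_{N_0},\qquad
\|u_2\|_{L^2L^7}\lesssim_M2^{-c\nu K}\big(\mathfrak n+\|F\|_{N_0}+\|u'\|_{L^2L^7}\big).
\]
The last norm is finite and can be absorbed. By the choice of $K$, the factor $2^{-c\nu K}$ compensates both for the dependence on $M$ and for the loss $2^{3|l|}$ in passing to $Y$. Thus $\|u\|_Y\lesssim\mathfrak n+\|F\|_{N_0}$, and \eqref{Fbound} finishes the proof. \qed

\section{Outgoing waves}

\subsection{Proof of Proposition \ref{ansatz}}
Constants in this proof depend on $M$ and $\Gamma$. For the Maxwell components the claim follows from \eqref{SP}. For the others we reduce to frequency $1$ and sign $+$, with data $e^{-iT|D|}G$. Define
\[
V(t)=e^{-it|D|}G(t),\quad\hat G(t)=e^{-i\Theta(t,\xi)}\hat G,\quad
\Theta=\sum_{k\le-10}\int_T^t1_{t'<T_k}\,a_k(t',t'v,\xi)\,dt'.
\]
We have $\|A'_{\alpha,k}\|_{L^\infty}\lesssim2^k$ and $\sum_k2^k\min(t,T_k)\lesssim t^\nu$. Hence $\|\Theta(t)\|_{C^{100}}\lesssim t^{C\nu}$, and
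\[
|\hat G(t)|\lesssim1,\qquad\|\hat G(t)\|_{C^{100}}\lesssim t^{1/50}.
\]
By \eqref{SP}, $\|V\|_{L^1L^\infty}\lesssim T^{-2/5}$. With $V^k=1_{t\ge T_k}V$, the error is
\[
(\cA-L)V=\sum_k1_{t<T_k}\Op\big(a_k(t,x,\xi)-a_k(t,tv,\xi)\big)V+\sum_k\Op(a_k)V^k .
\]

\step{1}{Times $t<T_k$} Let $F(x)m(\xi)$ be one of the five terms of $a_k(t)$, so that $\|\hat F\|_{L^1}\lesssim2^k$. In the convolution formula for the Fourier transform of $F\,m(D)V$, use $|\xi-\eta|=|\xi|-v\cdot\eta+O(2^{2k})$. The result is $F(tv)m(\xi)\hat V(\xi)$, up to an error
\[
O\big(2^k(2^{2k}t+2^kt^{1/50})\big)
\]
with bounded support. The integral of this error over $t<T_k$ is $O(2^{k/2})$. Only indices with $T_k>T$ occur, so the first sum is $O(T^{-1/3})$ in $L^1L^2$.

\step{2}{Local decay} Let $\theta=2^{-\nu|k|}$ and $t\ge T_k/2$. Let $z=e^{-it|D|}H$, with $H$ at frequency $1$, and let $B$ be a cube of side $2^{-k}$ with centre $x_B$. The part of $H$ with $|v-x_B/t|\lesssim\theta$ has $L^2$ norm $O(\theta^{3/2}\|\hat H\|_{L^\infty})$. For the rest we integrate by parts, since $|x-tv|\ge\theta t\gtrsim t^{1-\nu}$ for $x\in B$. Thus
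\[
\|z\|_{L^2(B)}\lesssim\theta^{3/2}\|\hat H\|_{L^\infty}+t^{-4}\|\hat H\|_{C^{100}} .
\]
Interpolate with the $\ell^2$ bound over $B$ to get an $\ell^{14/5}$ bound, and use \eqref{LB}. For $F$ with frequencies $O(2^k)$ we obtain
\begin{equation}\label{local}
\|Fz\|_{L^2}\lesssim2^{4k/7}\|F\|_{L^7}\big(\theta^{3/7}\|\hat H\|_{L^\infty}+t^{-1}\|\hat H\|_{C^{100}}\big).
\end{equation}

\step{3}{Times $t\ge T_k$} We claim that
\begin{equation}\label{far}
\|\Op(a_k)V^k\|_{N_0}\lesssim2^{-c\sigma|k|}(1+\|V\|_{X_0}).
\end{equation}
Decompose $a_k$ by Proposition \ref{pot}(c). For $e_k$ use \eqref{opbound}. For $r_k$, \eqref{local} gives the $L^1L^2$ bound $2^{C\sigma|k|}\theta^{3/7}$. It remains to treat $o=\partial_v\psi^o_k$. With $d=c2^{k-2\sigma|k|}$, the modulation shift gives
\[
\Op(o)V^k=Q_{\ge d}\Op(o)V^k+Q_{<d}\Op(o)Q_{\ge d}V^k .
\]
By a Fourier series in $\xi$, we may assume that $o=F(t,x)m(\xi)$, with $\|m\|_{C^{100}}\le1$ and $2^{4k/7}\|F\|_{L^2L^7}\lesssim2^{k/2+C\sigma|k|}$. By \eqref{local}, the first term has $N_0$ norm
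\[
\lesssim d^{-1/2-\delta}2^{k/2+C\sigma|k|}\theta^{3/7}\lesssim2^{C\sigma|k|}\theta^{3/7}.
\]

For the second term, let $H(t)$ be the profile of $Q_{\ge d}V^k$. The profile of $V^k$ has two bounded jumps, and $\|\partial_t\Theta\|_{L^2(t>T_k;L^\infty)}\lesssim2^{k/2}$ by Proposition \ref{pot}(a). Hence $\|\hat H\|_{L^2L^\infty}\lesssim d^{-1}2^{k/2}$. For $t\ge T_k/2$ we also have $\|\hat H(t)\|_{C^{100}}\lesssim t^{1/50}$, and we apply \eqref{local}. For $t<T_k/2$ only the tail of the kernel of $Q_{<d}$ contributes, so $\|H\|_{L^2(t<T_k/2;L^2)}\lesssim d^{-1/2}(dT_k)^{-1}$, and we place $F$ in $L^2L^\infty$. In both regions the $L^1L^2$ norm is $O(2^{C\sigma|k|}\theta^{3/7})$. Since $\sigma\ll\nu$, this proves \eqref{far}.

\step{4}{Summation} Use \eqref{far} when $2^k<T^{-1/4}$. For the other $k$, use the $L^1L^2$ bound $\|A'_{\alpha,k}\|_{L^\infty L^2}\|V\|_{L^1L^\infty}\lesssim2^{-k}T^{-2/5}$. This gives
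\[
\|(L-\cA)V\|_{N_0}\lesssim T^{-c\sigma}(1+\|V\|_{X_0}).
\]
For large $T$, Proposition \ref{lin} then shows that $\|V\|_{X_0}\lesssim1$. \qed

\subsection{Proof of Proposition \ref{out}}
Constants now depend on $U^*$. For the Maxwell components the claim follows from Theorem \ref{OT} and density. For the others, it suffices to prove it for $u_\pm=|D|\phi^\infty\pm i\partial_t\phi^\infty$ and every $\epsilon$. Indeed, outgoing states tend to zero in $L^4$ as $T\to\infty$. So the remaining term $iA_0\phi$ of $\pi$ is then $O(\epsilon)+o(1)$ in $\dot B^0_{2,\infty}$, by \eqref{prod}.

\step{1}{Reduction to one frequency} The functions $u_\pm$ solve the second line of \eqref{half} with $A=A^{free}$, and with the terms containing $A_0$ or $|A|^2$ deleted. By density and \eqref{SP}, $A^{free}$ is tame on $[T_0,\infty)$ with arbitrarily small second parameter, if $T_0$ is large. The proofs of Propositions \ref{pert}--\ref{lin} apply with $J=0$, and use tameness only for $A$. Arguing as in Lemma \ref{env}(a), with the weight always placed on $u$, we obtain on $[T_0,\infty)$
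\begin{equation}\label{linenv}
\|P_ku\|_{S_k}\lesssim\sup_l2^{-s|k-l|}\|P_lu(T_0)\|_{L^2}.
\end{equation}
To justify the absorption on compact intervals, where a priori $\|P_ku\|_{S_k}\lesssim1+2^{k/2}$, multiply the weights by $\min(1,2^{k_0-k})$ and let $k_0\to\infty$. This is allowed because inputs of frequency $2^j\gg2^k$ carry a factor $2^{-2(j-k)}$ in this equation; see Step 3 of Section \ref{ss:pert}. The right side of \eqref{linenv} tends to zero as $|k|\to\infty$. It therefore suffices to consider a single piece, say $u=P_0u_+$.

\step{2}{Renormalization} Carry out the construction of Section \ref{s:ren} for $a_k=\chi\,v\cdot P_kA^{free}$, now without any cutoff in time, and for a large $K$. By the remark at the end of Section \ref{s:multi}, we have $r_k=0$ and Lemma \ref{neumann} applies. By \eqref{linenv}, the function $F=(L-\cT)u$ on $[T_0,\infty)$ belongs to $N_0$. So \eqref{weq} gives $Lw\in L^1L^2$, and the profile of $w$ converges in $L^2$. Also $g(t)\to0$.

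Apply \eqref{comp} with $p(\xi)$ a cutoff equal to $1$ on the frequency support of $u$. It shows that $\cO^*u$ has frequencies in $\frac14<|\xi|<4$, up to an error $O(2^{-K/3})$. Hence, by \eqref{L2}, we can fix $K$ and $\hat G\in C_c^\infty(\frac14<|\xi|<4)$ such that
\[
\limsup_{t\to\infty}\|u(t)-\cO(t)z(t)\|_{L^2}\le\epsilon,\qquad z=e^{-it|D|}G .
\]

\step{3}{Freezing the phase} Define
\[
\vartheta_t(\xi)=\sum_{k\le-K}\big(1_{t<T_k}\psi_k(t,tv,\xi)-\psi_k(0,0,\xi)\big).
\]
Then $\|\vartheta_t\|_{C^{100}}\lesssim t^{C\nu}$, since $2^kt\le t^\nu$ when $t<T_k$, and the terms with $2^kt\le1$ are $O(2^{C\sigma|k|}2^kt)$. So $e^{-i\vartheta_t(D)}z$ is $\Gamma$-outgoing at time $t$ for a fixed $\Gamma$. We show that it differs from $\cO z$ by $o(1)$ in $L^2$.

On the support of $\hat G$ both phases are homogeneous of degree zero in $\xi$. By the improved form of \eqref{SP}, we may replace $\xi$ by $\hat x=x/|x|$ in both of them, with an $L^2$ error $O(t^{-1+C\nu})$. By the pointwise bound \eqref{SP} for $z$, it remains to show, for each fixed $R_0$, that
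\[
\psi(t,x,\hat x)-\vartheta_t(\hat x)\to0\quad\text{in }L^2\big(\{||x|-t|\le R_0\},\,t^{-3}dx\big).
\]
The terms with $t<T_k$ are $O(R_02^{k+C\sigma|k|})$ pointwise. For the other terms, cover the shell by cubes of side $2^{-k}$. Each cube meets it in a set of measure $O(R_02^{-3k})$. By \eqref{LB}, the $k$th term has norm $O(R_0^{1/2}(2^kt)^{-3/2}2^{C\sigma|k|})$. The sum over $T_k\le t$ is $O(t^{-\nu})$, and the proof is complete. \qed

\section{Proofs of the core multilinear estimates}\label{s:multi}

All our spaces are invariant under spatial translations. We therefore discard smooth spatial multipliers at fixed dyadic frequencies, keeping only their size. For the same reason, a commutator $[m(D),F]z$, where $z$ has frequency $1$ and $F$ has lower frequency, is estimated like $\nabla F\cdot z$. In the dyadic estimates, the inputs are normalized in their $S$ norms.

\subsection{The null form estimate}
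Let $\cN_{ij}(f,g)=\partial_if\partial_jg-\partial_jf\partial_ig$. If $\operatorname{div}A=0$, then
\begin{equation}\label{nullid}
A\cdot\nabla z=\sum_{i,j}\cN_{ij}(\Delta^{-1}\partial_iA_j,z),\qquad
\cP_j(f\nabla g)=\sum_i\Delta^{-1}\partial_i\cN_{ij}(f,g).
\end{equation}

\begin{lem}\label{null}
Let $k_{\min},k_{\max}$ be the smallest and the largest of $k_1,k_2,k_3$. For all choices of signs,
\[
\|P_{k_3}\cN_{ij}(z_1,z_2)\|_{N_{k_3}}\lesssim2^{k_{\min}+k_{\max}}2^{-(k_{\max}-k_{\min})/20}\|z_1\|_{S_{k_1}}\|z_2\|_{S_{k_2}}.
\]
\end{lem}

\begin{proof}
Take $k_{\max}=0$ and $\mu=2^{k_{\min}}$. Let $\cN^\theta$ be the piece obtained by inserting $\Pi_\theta$ between the lowest frequency and one of the other two. Its symbol has size $\mu\theta$, and the three frequencies lie in a common double sector of aperture $O(\theta)$. Apply Bernstein's inequality on the sector to the function of lowest frequency, and Cauchy-Schwarz over the sectors to the two functions measured in $L^2$. At fixed time this gives, for $r=2,7$,
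\[
\|\cN^\theta(z_1,z_2)\|_{L^2}\lesssim\mu\theta(\mu^4\theta^3)^{1/r}\|z_1\|_{L^r}\|z_2\|_{L^2},
\]
and the same with $z_1,z_2$ interchanged. Let $d=c\mu\theta^2$ and $z^{hi}=Q_{\ge d}z$. By \eqref{res},
\[
\cN^\theta(z_1,z_2)=Q_{\ge d}\cN^\theta(z_1,z_2)+Q_{<d}\big[\cN^\theta(z_1^{hi},z_2)+\cN^\theta(z_1,z_2^{hi})-\cN^\theta(z_1^{hi},z_2^{hi})\big].
\]
The first term is a multiple of an atom, by $L^2L^7\times L^\infty L^2$. The next two lie in $L^1L^2$, by $L^2L^2\times L^2L^7$. Each of the three has norm
\[
\lesssim d^{-1/2-\delta}\mu\theta(\mu^4\theta^3)^{1/7}\sim\mu^{1+\frac1{14}-\delta}\theta^{\frac37-2\delta}.
\]
With $r=2$, the last term has $L^1L^2$ norm $O(\mu^{2-2\delta}\theta^{1/2-4\delta})$. Now sum over $\theta$.
\end{proof}

\subsection{Proof of Proposition \ref{pert}}\label{ss:pert}
Take $k=0$ and sign $+$. For a dyadic term, let $2^\kappa$ be the ratio between the highest and the lowest frequency which occur in it, including that of an intermediate field. We show that each term is $O(2^{-c\kappa})$ in $N_0$.

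\step{1}{Cubic terms and the Maxwell equation} The terms $|A|^2\phi$ and $A|\phi|^2$ are products of three functions $2^{-k_i}U_{k_i}$, with $k_1\le k_2\le k_3$. We estimate them in $L^1L^2$. For $k_1\le0$ use $L^2L^\infty\times L^2L^\infty\times L^\infty L^2$, which gives $2^{k_1/2+k_2/2-k_3}$. For $k_1>0$ put the first factor in $L^2L^7$ and apply Bernstein's inequality to the output, which gives $2^{-k_3/2}$. The quadratic part of $\cP J$ is $O(2^{-\kappa/20})$, by \eqref{nullid} and Lemma \ref{null}.

\step{2}{Terms containing $A_0$} Consider a quadratic term of the current with output frequency $1$. If both inputs have frequency $\Lambda\gtrsim1$, its $L^2L^2$ norm is $O(\Lambda^{-1/14})$, by $L^2L^7\times L^\infty L^2$. If one input has frequency $\mu\ll1$, the norm is $O(\mu^{1/2})$, by $L^2L^\infty\times L^\infty L^2$. So each dyadic term of $P_jA_0$, with its own frequency ratio $2^{\kappa'}$, satisfies
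\begin{equation}\label{A0}
\|P_jA_0\|_{L^2L^2}\lesssim2^{-3j/2}2^{-\kappa'/14}.
\end{equation}
For $j>-10$ we estimate $P_0\big(|D|(P_jA_0\,\phi)+iP_jA_0\,\pi\big)$ in $L^1L^2$. The other factor, of frequency $2^l$, goes in $L^2L^\infty$ if $j\le10$ and in $L^2L^7$ otherwise. The gains are $2^{l/2}$ and $2^{-4j/7}$ respectively. For $j\le-10$ we have the commutators $[P_0,P_jA_0]u_+$ and $P_0[|D|,P_jA_0]\phi$. Here $L^2L^{14/5}\times L^2L^7$ gains $2^{j-3j/2+4j/7}=2^{j/14}$.

\step{3}{Magnetic terms} By \eqref{nullid} and Lemma \ref{null}, the dyadic terms of $P_0(P_jA\cdot v(D)u_\pm)$ satisfy
\begin{equation}\label{mag}
\|P_0(P_jA\cdot v(D)P_lu_\pm)\|_{N_0}\lesssim2^{-\kappa/20}\min(2^{-j},2^{-2j}).
\end{equation}
This handles $j>-10$. It also handles the commutators $[P_0,P_jA]\cdot v(D)u_+$ for $j\le-10$, which carry an extra factor $2^j$.

\step{4}{The term $P_0(P_jA\cdot v(D)u_-)$ with $j\le-10$} Split $P_jA=A^{slow}+A^{fast}$ at time frequency $1/100$. The time derivative of $P_jA$ is $P_j(b_+-b_-)/2i$, plus two point masses at the ends of $I$. Only $Q_{\ge2^j}P_jb_\pm$ and these masses contribute to $A^{fast}$. Hence $A^{fast}$ is the sum of a term which is $O(2^{-j/2+4j/7})$ in $L^2L^{14/5}$ and a term which is $O(2^j)$ in $L^1L^\infty$. Its contribution is $O(2^{j/14})$ in $L^1L^2$.

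The field $A^{slow}$ is $O(2^{j/2})$ in $L^2L^\infty$. Its product with $Q_{\ge1/100}u_-$ lies in $L^1L^2$. Its product with $Q_{<1/100}u_-$ lies in $L^2L^2$, and has modulation $\gtrsim1$ with respect to the sign $+$.

\step{5}{The term $(A''_{0,j}+A''_j\cdot v(D))P_0u_+$} Consider sources of frequency $2^j\Lambda$, where $\Lambda>2^{40|j|}$. By Step 1 and \eqref{flat}, the corresponding half waves $b''_\pm$ are $O(\Lambda^{-1/20})$ in $S_j$. So \eqref{A0} and \eqref{mag} give the bound $2^{|j|}\Lambda^{-1/20}\le\Lambda^{-1/40}$.

\smallskip
These are all the terms of $\cF_0$. Each of them is also $O(2^{C\kappa})$ in $L^1L^2$ when one input is measured in $Z$ and the others in $L^\infty L^2$. This follows from H\"older's and Bernstein's inequalities, and from \eqref{flat} in Step 5. A geometric mean of the two bounds gives the last assertion. \qed

\subsection{Proof of Proposition \ref{pot}}
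Rescale so that the potential has frequency $1$ and acts on functions of frequency $\lambda=2^{|k|}$. We drop the index $k$, write $\chi=\chi(\xi/\lambda)$, and let constants depend on $M$.

Let $J^{\mu,\Lambda}_\alpha$ be the part of the quadratic current with output frequency $1$ and input frequencies $\mu\le\Lambda$, in either order. Either $\Lambda\sim1$ or $\mu\sim\Lambda$. Put $J^\Lambda=\sum_\mu J^{\mu,\Lambda}$ and $\mu_*=\min(\mu,1)$. On all of $\R^{4+1}$ we have
\begin{equation}\label{beq}
\Delta A_0'=\sum_{\Lambda\le\lambda^{40}}J_0^\Lambda,\qquad
\pm L_\pm b'_\pm=\sum_{\Lambda\le\lambda^{40}}\cP J^\Lambda+\mathfrak m_\pm .
\end{equation}
Here $\mathfrak m_\pm$ are measures in time, with values in divergence free $L^2$ fields and total mass $O(1)$. They consist of the cubic term and the jumps at the ends of $I$. Moreover,
\begin{equation}\label{JL1}
\|J_\alpha^{\mu,\Lambda}\|_{L^1L^4}\lesssim\mu_*^{1/14}\Lambda^{2\delta_1},\qquad
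\|\cP J^{\mu,\Lambda}\|_{L^1L^{7/2}}\lesssim\mu_*^{13/14}\Lambda^{2\delta_1}.
\end{equation}
For $\mu\gtrsim1$, split both inputs into unit cubes. Each cube interacts with $O(1)$ others, so the $Y$ norms give $\Lambda^{-1}(\Lambda^{1/2+\delta_1})^2$ in $L^1L^{7/2}$. For $\mu\ll1$, the first bound follows from $L^2L^{28/3}\times L^2L^7$. For the second, move the derivative to the low frequency input by $\cP(f\nabla g)=-\cP(g\nabla f)$.

Let $\mathfrak M_\theta F(t)$ be the supremum of $\|P_\omega F(t)\|_{L^\infty}$ over all normalized bump functions $P_\omega$ adapted to sectors of aperture $O(\theta)$ at frequency $1$. Separation of variables, and the almost orthogonality of the sectors at frequency $\lambda$, give
\begin{equation}\label{S1}
\|\Op(\chi\Pi_\theta F)\|_\cL\lesssim\mathfrak M_\theta F,\qquad
\|\Op(\chi\,v\cdot\Pi_\theta F)\|_\cL\lesssim\theta\,\mathfrak M_\theta F\quad\text{if }\operatorname{div}F=0.
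\end{equation}
Here $\Pi_\theta=\Pi_\theta(D_x,\xi)$. The kernel of $P_\omega e^{it|D|}$ has $L^{r'}$ norm $O(\theta^{3/r}\la\theta^2t\ra^C)$. So for $d\gtrsim\theta^2$,
\begin{equation}\label{S2}
\|P_\omega Q_{<d}F(t)\|_{L^\infty}+d\|P_\omega L^{-1}Q_dF(t)\|_{L^\infty}\lesssim\theta^{3/r}\int\frac{d\,\|F(t')\|_{L^r}}{\la d(t-t')\ra^2}\,dt'.
\end{equation}

Fix a small $c_0$, and define
\[
A^\theta=\sum_\pm\frac{Q_{<c_0\theta^2}b'_\pm}{2|D|},\qquad
\mathcal G_\theta=\sum_\pm\pm\frac{L_\pm^{-1}Q_{\ge c_0\theta^2}}{2|D|},
\]
where each $Q$ carries the sign of its summand. By \eqref{beq},
\begin{equation}\label{adec}
a=\sum_\theta\chi\,v\cdot\Pi_\theta(A^\theta+\mathcal G_\theta\mathfrak m)+\sum_{\Lambda,\theta}a^\Lambda_\theta,\qquad
a_\theta^\Lambda=\chi\Pi_\theta\big(\Delta^{-1}J^\Lambda_0+v\cdot\mathcal G_\theta\cP J^\Lambda\big).
\end{equation}
The term with $A^\theta$ shifts modulation by $c\theta^2$, by \eqref{res}. Its $L^2\cL$ norm is $O(\theta^{10/7})$, by \eqref{S1} and \eqref{S2} with $r=7$. The term with $\mathfrak m$ has $L^1\cL$ norm $O(\theta\cdot\theta^{3/2}\cdot\theta^{-2})$. Thus
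\begin{equation}\label{easy}
\on{\Op(\chi\,v\cdot\Pi_\theta(A^\theta+\mathcal G_\theta\mathfrak m))}\lesssim\theta^{1/3}\big(\|b'\|_{S_0}+\|\mathfrak m\|\big).
\end{equation}
The next two lemmas provide decay in $\theta$ and in $\Lambda$ for the remaining terms.

\begin{lem}\label{angle}
Summing over $d=2^jc_0\theta^2$ with $j\ge0$, we have
\[
\sum_d\theta\,\|\mathfrak M_\theta(L^{-1}Q_d\cP J^{\mu,\Lambda})\|_{L^1}\lesssim(\theta\mu_*)^c\Lambda^{2\delta_1}.
\]
Consequently $\|\Op(a_\theta^\Lambda)\|_{L^1\cL}\lesssim\theta^c\Lambda^{2\delta_1}$.
\end{lem}

\begin{proof}
By \eqref{JL1} and \eqref{S2}, each summand is $O(\theta^{13/7}d^{-1}\mu_*^{13/14}\Lambda^{2\delta_1})$. Let $\beta=\theta^{1/5}$. This bound suffices if $\theta\sim1$, if $d\ge\theta$, or if $\mu\le\beta$. In the remaining case we only need to gain a power of $\theta$.

Fix the sector $\omega$, and write the current as a sum of terms $\cP(f\nabla g)$, where $g$ has frequency $\mu$. Split $g$ according to whether its frequency makes an angle $O(\beta)$ with $\pm\omega$. For the part where it does, write
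\[
\cP(f\nabla g)=\cP\big(f(\nabla-\omega\,\omega\cdot\nabla)g\big)+(\cP\omega)(f\,\omega\cdot\nabla g).
\]
The first term gains $\beta$ over \eqref{JL1}, and on the sector the second gains $\theta$. These bounds hold at each time, uniformly in $\omega$. So this part contributes $O(\theta^{1/5-1/7}\Lambda^{2\delta_1})$.

For the other part, \eqref{res} shows that one of the inputs has modulation $\gtrsim\beta^3\gg d$. Split the inputs as in Lemma \ref{null}, and use $L^2L^2\times L^2L^7$ or $L^2L^2\times L^2L^2$. This bounds the product by $\beta^{-3-6\delta}$ in $L^1L^{14/9}$, again with a majorant in time which does not depend on $\omega$. By \eqref{S2}, the contribution is $O(\theta^{27/14-1}\beta^{-3-6\delta})=O(\theta^{1/4})$.

The last assertion follows from \eqref{S1}. For the term containing $J_0$, use \eqref{JL1} and Bernstein's inequality, which gains $\theta^{3/4}$.
\end{proof}

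\begin{lem}\label{second}
For $\Lambda\le\lambda^{40}$ we have $\on{\Op(\sum_\theta a_\theta^\Lambda)}\lesssim\Lambda^{-c}$.
\end{lem}

\begin{proof}
We may assume that $\Lambda$ is large. Let $\gamma$ be a small absolute constant, $d=\Lambda^{-\gamma}$, and $\theta_0\sim d^\gamma$ dyadic. The angles $\theta\le\theta_0$ are covered by Lemma \ref{angle}. The other angles add up to $\chi p$, where
\[
p(t,x,v)=m^\alpha(D_{t,x},v)J^\Lambda_\alpha
\]
and the symbols $m^\alpha(\tau,\eta,v)$, with their derivatives, are $O(\theta_0^{-C})$.

On the set $\tau+v\cdot\eta=0$, the modulation cutoffs in $\mathcal G_\theta$ equal $1$ on the support of $\Pi_\theta$. On that set we therefore have the cancellation of \cite{MS}, in the form
\begin{equation}\label{cancel}
m^0-m^jv_j=(1-\Pi_{\le\theta_0})\Big(-\frac1{|\eta|^2}-\frac{1-(v\cdot\eta)^2/|\eta|^2}{\tau^2-|\eta|^2}\Big)=0 .
\end{equation}

\step{1}{Averaging along rays} Let $R_v$ have symbol $\varphi((\tau+v\cdot\eta)/d)$. Since $d\gg\lambda^{-1}$, the operator $\Op(\chi(1-R_v)p)$ shifts modulation by $d/2$. We saw in Section \ref{ss:pert} that $\|J^\Lambda_\alpha\|_{L^2L^2}\lesssim\Lambda^{-1/14}$. By Plancherel's theorem, Sobolev embedding in $(x,v)$ and \eqref{CV}, the $L^2\cL$ norm of this operator is $O(d^{-C}\Lambda^{-1/14})$. This is acceptable.

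We estimate $\Op(\chi R_vp)$ in $L^1\cL$, using \eqref{CV} with $R=1$. The terms containing $\xi$ derivatives are $O(\lambda^{-1}d^{-C}\Lambda^{2\delta_1})$ by \eqref{JL1}, and $\lambda^{-1}\le\Lambda^{-1/40}$. So it remains to show that
\begin{equation}\label{goal}
\|R_vp\|_{L^1_tL^\infty_{x,v}}\lesssim\Lambda^{-c}.
\end{equation}

\step{2}{Velocities of the source} Note that
\[
(\pi,\nabla\phi)=\sum_\pm\pm\frac1{2i}(1,\mp v(D))u_\pm .
\]
Split this factor of the current into unit cubes $\cC$, and replace $\pm v(D)$ on each cube by its value $w=w(\cC,\pm)$ at the centre. As in \eqref{JL1}, we get
\[
(J_0^\Lambda,J^\Lambda)=\sum_{\cC,\pm}(1,-w)\rho_{\cC,\pm}+O_{L^1L^{7/2}}(\Lambda^{-1/2}),\qquad
\sum_{\cC,\pm}\|\rho_{\cC,\pm}\|_{L^1L^{7/2}}\lesssim\Lambda^{2\delta_1}.
\]
We may replace $R_v\rho_{\cC,\pm}$ by $R_vR_w\rho_{\cC,\pm}$. Indeed, suppose that both half waves in $\rho_{\cC,\pm}$ have modulation at most $d/5$. If they have the same sign, then $|\tau+w\cdot\eta|\le d$. If not, then $|\tau|\sim\Lambda$. In both cases $R_v(1-R_w)$ annihilates the product. The terms with a higher modulation are estimated by $L^2L^2\times L^2L^7$ or $L^2L^2\times L^2L^2$. After Cauchy-Schwarz over the cubes, they contribute $O(d^{-C}\Lambda^{-1/3})$ to \eqref{goal}.

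\step{3}{Nearly parallel velocities} Suppose $|v-w|\le d^{1/2}$. By \eqref{cancel}, on the compact set where $R_v$ is supported we can write
\[
m^0-m^jw_j=m^j(v_j-w_j)+(\tau+v\cdot\eta)m',
\]
where $m'$ and its derivatives are $O(\theta_0^{-C})$. The symbol $(\tau+v\cdot\eta)R_v$ is $d$ times a symbol of the same type as $R_v$. So we gain a factor $\theta_0^{-C}d^{1/2}$.

\step{4}{Transversal velocities} Suppose $|v-w|>d^{1/2}$. Let $\Phi$ be a Schwartz function whose Fourier transform equals $1$ for $|\eta|\le2$. At frequency $1$, the operator $R_vR_w$ has kernel
\[
d^2\int\check\varphi(dt')\,\check\varphi(d(t-t'))\,\Phi\big(x-tw-t'(v-w)\big)\,dt'.
\]
At time $t$, its $L^1_x$ norm is $O(d\la dt\ra^{-2})$, and its $L^\infty_x$ norm is $O(d^{3/2}\la dt\ra^{-2})$. So its $L^{7/5}_x$ norm is $O(d^{1/7}\cdot d\la dt\ra^{-2})$. Applied to $\rho_{\cC,\pm}\in L^1L^{7/2}$, and followed by $m^\alpha$, it gains $\theta_0^{-C}d^{1/7}$.

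The kernel bounds in the last two steps have majorants in time which are independent of $v$. So the left side of \eqref{goal} is $O(\theta_0^{-C}d^{1/7}\Lambda^{2\delta_1}+d^{-C}\Lambda^{-1/3})$, which is $O(\Lambda^{-c})$.
\end{proof}

We can now prove the three parts of the proposition.

\smallskip\noindent\emph{Part (b).}
The bounds \eqref{easy} and Lemmas \ref{angle} and \ref{second} are linear in $(b',\mathfrak m)$ and bilinear in the inputs of the current. They decay by a factor $(\mu_*/\Lambda)^c$ as the input frequencies move away from $1$. The same holds for $b''$ and the cubic term, by Section \ref{ss:pert}. Applying these bounds to differences gives the first estimate. For the second, use the bound for $b'$ together with $\|J_0^{\mu,\Lambda}\|_{L^\infty L^2}\lesssim\mu_*/\Lambda$.

\smallskip\noindent\emph{Part (a).}
The free Maxwell part of $V$ contributes $O(\epsilon)$ in $L^1\cL$. After subtracting it from $b'$, equation \eqref{beq} still holds, and now $\|b'\|_{S_0}+\|\mathfrak m\|\lesssim\epsilon^c$ by Section \ref{ss:pert}. So \eqref{easy} is small.

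By \eqref{basic}, $\|U_l\|_{L^2L^7}\lesssim\epsilon^{1/2}2^{13l/14}$. Hence $\|J_\alpha^\Lambda\|_{L^1L^4}\lesssim\epsilon^{1/2}\Lambda$, and so $\|\Op(a^\Lambda_\theta)\|_{L^1\cL}\lesssim\epsilon^{1/2}\Lambda/\theta$. Taking geometric means, first with Lemma \ref{angle} and then with Lemma \ref{second}, we get $\on{\Op(a)}\lesssim\epsilon^c$.

The $L^2L^\infty$ bound follows from \eqref{basic} for $A'$, and from \eqref{A0} and its version with a $Z$ norm for $A_0'$. Finally, in the original scaling,
\[
(\cA-\cA^*)u=\sum_k[A_k',|D|^{-1}]\cdot Du .
\]
These are commutators of the kind treated in Step 3 of Section \ref{ss:pert}. The factor $\epsilon^c$ comes from splitting $A'$ as above.

\smallskip\noindent\emph{Part (c).}
Let $\theta_1\sim\lambda^{-\sigma}$ be dyadic, and define
\[
H=(A_0',A'-A^{\theta_1}),\qquad
\psi^o=\chi\,\partial_v^{-1}(1-\Pi_{\le\theta_1})\,v\cdot A^{\theta_1},\qquad
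e=\chi\Pi_{\le\theta_1}v\cdot A^{\theta_1}.
\]
These are real, because $b'_-=\overline{b'_+}$ and $\Pi_{\le\theta_1}$ is even in $\eta$.

On the Fourier support of $\psi^o$ we have $|\tau|\lesssim1$ and $|\tau+v\cdot\eta|\gtrsim\theta_1^2$. So $\psi^o$ is obtained from $b'$ by compactly supported multipliers whose derivatives are $O(\theta_1^{-C})$, and its bounds follow. The $L^1L^4$ bound for $H$ follows from \eqref{beq} and \eqref{JL1}, since at frequency $1$ the kernel of $\mathcal G_{\theta_1}$ has $L^1$ norm $O(\theta_1^{-C})$. Its $L^\infty L^2$ bound follows as in part (b).

For $e$, write $A^{\theta_1}=A^\theta+(A^{\theta_1}-A^\theta)$ for each $\theta\le\theta_1$. The difference consists of the modulations $c_0\theta^2\le d<c_0\theta_1^2$. So the proof of \eqref{easy} and Lemma \ref{angle} give
\[
\on{\Op(e)}\lesssim\theta_1^c\lambda^{80\delta_1}\lesssim\lambda^{-c\sigma}.\qquad\qed
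\]

We end with the remark used in the proof of Proposition \ref{out}. If $A$ is a free wave on the whole time axis and $A_0=0$, then the right sides of \eqref{beq} vanish and $A^\theta=A'$. Thus part (c) holds with $r_k=0$, and the first bound in part (a) holds with $\|P_kb\|_{L^\infty L^2}$ in place of $\epsilon^c$.

\end{document}
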